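\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ov}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\IE}{IE}

\begin{document}
\title{\bf Distribution of the eigenvector self-overlap\\ in the deformed complex Ginibre ensemble}
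\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the sum of a deterministic matrix $X_0$ and a complex Ginibre matrix of size $N$. We approximate the joint law of an eigenvalue $z$ and its eigenvector self-overlap by an explicit integral in which only the $t$ smallest singular values of $X_0-z$ interact. The error bound has absolute constants and needs no hypothesis on $X_0$ or $z$. We deduce the limit law of the self-overlap at sharp and at critical edge points, for non-normal deformations of any rank with finitely many critical spikes. For finite rank the law is given by iterative erfc integrals, and the mean converges at the optimal rate $N^{-1/2}$. Finally, the joint law of the edge eigenvalues and of all their overlaps is asymptotically the same for non-Gaussian entries.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

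Our basic model is the following.

\begin{definition}\label{def:model}
Let $X_0\in\C^{N\times N}$ be deterministic, let $\tau>0$, and let $G$ have independent standard complex Gaussian entries. The deformed complex Ginibre ensemble is the law of $X=X_0+\sqrt{\tau/N}\,G$.
\end{definition}

Let $z_i$ be the eigenvalues of $X$ and $\Pi_i$ the corresponding spectral projections, which almost surely have rank one. The overlaps are $\Ov_{ij}=\Tr\Pi_i\Pi_j^*$. The self-overlap $\Ov_{ii}$ is the squared condition number of $z_i$. It equals $|\bu^*\bv|^{-2}$, where $\bu,\bv$ are unit left and right eigenvectors. We study its law through the densities
\begin{equation}\label{eq:Ok}
\Ov_N^{(k)}(z)=\frac1N\sum_{i=1}^N\E\big(\Ov_{ii}^{1-k}\,\delta_{z_i}(z)\big),\qquad k=0,1,2,\dots
\end{equation}
Here $k=0$ gives the mean self-overlap of Chalker and Mehlig \cite{CM}, and $k=1$ gives the eigenvalue density.

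For $X_0=0$ the law of $\Ov_{ii}$ was found by Bourgade and Dubach \cite{BD} in the bulk, and by Fyodorov \cite{F18} in the bulk and at the edge. Osman \cite{O} proved that these one-point laws are universal for centred matrices with independent entries. His proof treats a class of Gaussian-divisible matrices, and at the edge his hypotheses exclude critical spikes and critical points.

For deformed matrices much more is known about eigenvalues than about overlaps. Liu and Zhang computed the edge eigenvalue statistics for finite rank deformations \cite{LZ1}, and for a class of normal deformations at critical and sharp edges \cite{LZ2,LZ3}. Universality was proved at sharp edges in \cite{CCEJ}, and at critical points of normal deformations in \cite{CEJ}. For overlaps, Grela and Warcho\l\ \cite{GW} gave a formula for the mean when $X_0$ is normal, and Dubach, Fares and Thomas \cite{DFT} found the limiting self-overlap of a rank one outlier.

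The closest work is that of Zhang \cite{Z}. Let $X_0=\diag(A_0,0)$ with $A_0$ fixed, let $|z_0|^2=\tau$, and put $t=\dim\ker(A_0-z_0)$. For $z=z_0(1+N^{-1/2}\hat z)$ and $\delta=2\Re\hat z$, Theorem 1.3 of \cite{Z} states that
\begin{equation}\label{eq:zhang}
\frac{\Ov_N^{(0)}(z)}{\sqrt N}=\sqrt{\frac2\pi}\,\frac{t!}{\tau}\,e^{\delta^2/2}\Big((t+1)\IE_{t+1}(\delta)\IE_{t-1}(-\delta)+t\IE_t(\delta)\IE_t(-\delta)\Big)+O(N^{-1/4}).
\end{equation}
The iterative erfc integrals are $\IE_n(\delta)=(\sqrt{2\pi}\,n!)^{-1}\int_0^\infty x^ne^{-(x+\delta)^2/2}\dd x$, and $\IE_{-1}$ is the standard normal density. Two problems are left open in \cite{Z}: the distribution of the overlap, and non-normal deformations of unbounded rank.

We solve both problems. Theorem \ref{thm:general} describes the law of the self-overlap for every $X_0$ and $z$. Theorem \ref{thm:edge} and Corollary \ref{cor:finite} give the edge limits, and Theorem \ref{thm:univ} removes the Gaussian assumption.

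\subsection{Main results}

We write $\dd z$ for area measure, and $\nu(f)$ for the integral of $f$ against a measure $\nu$. Fix $z\in\C$ and take a singular value decomposition
\[
Y=\sqrt{N/\tau}\,(X_0-z)=\sum_{j=1}^Ns_jp_jq_j^*,\qquad 0\le s_1\le\dots\le s_N,\qquad B_{jl}=p_j^*q_l .
\]

All our laws belong to one family. Let $n\ge0$, $\delta\in\R$, $\gamma\ge0$, and let $S\ge0$ be a diagonal $n\times n$ matrix. For $(\xi,u,v)\in\C\times\C^n\times\C^n$ and $x>0$ put
\begin{gather*}
U=\gamma+u^*(x+S^2)^{-1}u,\qquad V=\gamma+v^*(x+S^2)^{-1}v,\qquad Z=\gamma\xi+u^*S(x+S^2)^{-1}v,\\
D(x)=xUV+|Z|^2,\qquad
F=\frac12\int_{\R_+^2}(x_1-x_2)^2\prod_{i=1}^2e^{-\delta x_i-\gamma x_i^2/2}\det(x_i+S^2)D(x_i)\,\dd x_i .
\end{gather*}
Let $\varphi_\gamma$ be the centred real normal density of variance $\gamma$, with $\varphi_0$ the Dirac mass. Define the positive measure
\begin{multline}\label{eq:nu}
\dd\nu_{\delta,\gamma,S}=\pi^{-2n-1}F\,\varphi_\gamma(\delta-\gamma|\xi|^2-|u|^2)\,\varphi_\gamma(\delta-\gamma|\xi|^2-|v|^2)\\
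\times\exp\Big(-\delta|\xi|^2+\tfrac\gamma2|\xi|^4-|Su|^2-|Sv|^2+2\Re(\bar\xi\,u^*Sv)\Big)\dd\xi\,\dd u\,\dd v .
\end{multline}

Let $L\in(1,N+1]$ be the unique positive solution of
\begin{equation}\label{eq:L}
\frac1L+\sum_{j=1}^Nr_j=1,\qquad r_j=\frac1{L+s_j^2}.
\end{equation}
For $0\le t\le N$ set $S^{(t)}=\diag(s_1,\dots,s_t)$ and
\[
\gamma^{(t)}=\sum_{j>t}r_j^2,\qquad \delta^{(t)}=1-\sum_{j>t}(r_j+Lr_j^2),\qquad \kappa^{(t)}=\sum_{j>t}B_{jj}s_jr_j^2 .
\]
Let $\nu^{(t)}$ be the product of $\nu_{\delta^{(t)},\gamma^{(t)},S^{(t)}}$ with the law of independent centred complex Gaussians $u_j,v_j$ of variance $r_j$, $j>t$. Finally put
\[
w^{(t)}=\kappa^{(t)}\xi+\sum_{j,l=1}^NB_{jl}\bar u_jv_l,\qquad
\Sigma^2=\sum_{j,l=1}^Nr_jr_l|B_{jl}|^2+\frac{|\kappa^{(0)}|^2}{L\gamma^{(0)}} .
\]

The choice $t=N$ gives an exact formula.

\begin{proposition}\label{prop:exact}
For every measurable $f\ge0$,
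\[
\frac1N\sum_{i=1}^N\E\big(\Ov_{ii}f(\Ov_{ii}^{-1})\,\delta_{z_i}(z)\big)=\frac1{\pi\tau}\,\nu^{(N)}\big(f(|w^{(N)}|^2)\big).
\]
\end{proposition}

We always use the version of these densities given by the right side. Our first theorem replaces $N$ by any smaller $t$.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, for all $N,\tau,X_0,z$, all $0\le t<N$ and all $k\ge0$,
\begin{equation}\label{eq:general}
\Big|\pi\tau\,\Ov_N^{(k)}(z)-\nu^{(t)}\big(|w^{(t)}|^{2k}\big)\Big|\le C^{k+1}(k!)^2L\Sigma^{2k}\varepsilon_k ,
\end{equation}
where $\varepsilon_0=h$, $\varepsilon_k=\sqrt h$ for $k\ge1$, and
\[
h=r_{t+1}\big/\sqrt{\gamma^{(0)}}\le(t+1)^{-1/2}.
\]
Each of the two terms on the left of \eqref{eq:general} is at most $C^{k+1}(k!)^2L\Sigma^{2k}$. If $L^2\gamma^{(0)}\ge m_0>0$, then $\pi\tau\Ov_N^{(0)}(z)\ge cL$ with $c=c(m_0)>0$.
\end{theorem}

Thus $L$ is the true order of the mean unless $L^2\gamma^{(0)}=\sum_j(1+s_j^2/L)^{-2}$ is small. This quantity is bounded below under condition (E) below, and also at an outlier, where $s_1=O(1)$. The point $z$ need not be separated from the spectrum of $X_0$, since $h\to0$ as $t\to\infty$ uniformly in all the data.

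We now turn to the edge. Both $X_0$ and $z$ may depend on $N$. Assume that, for fixed $t\ge0$ and $C_0$,
\begin{equation}\tag{E}
s_j\le C_0N^{1/4}\ \ (j\le t),\qquad C_0^{-1}\le\frac{s_j}{\sqrt N}\le C_0\ \ (j>t),\qquad \Big|1-\sum_{j>t}s_j^{-2}\Big|\le\frac{C_0}{\sqrt N}.
\end{equation}
The last condition places $z$ at the edge, and the first allows $t$ spikes anywhere in the critical window. Define $W=(\sum_{j>t}s_j^{-4})^{-1/2}\asymp\sqrt N$ and
\begin{gather*}
\hat\delta=W\Big(1-\sum_{j>t}s_j^{-2}\Big),\qquad \hat S=W^{-1/2}S^{(t)},\qquad \hat B=(B_{jl})_{j,l\le t},\\
\hat\kappa=W^{3/2}\sum_{j>t}\frac{B_{jj}}{s_j^3},\qquad \hat\sigma^2=W^2\sum_{j,l>t}\frac{|B_{jl}|^2}{s_j^2s_l^2}\asymp1,\qquad \Omega=\frac{W^2}{1+|\hat\kappa|^2}.
\end{gather*}
Let $\hat\nu$ be the product of $\nu_{\hat\delta,1,\hat S}$ with the law of a standard complex Gaussian $g$, and put
\begin{equation}\label{eq:what}
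\hat w=\frac{\hat\kappa\,\xi+u^*\hat Bv+\hat\sigma g}{\sqrt{1+|\hat\kappa|^2}} .
\end{equation}
Throughout, $E_1,E_2,\dots$ are exponential variables of mean one and $\mathcal N$ is a standard real normal variable, all independent.

\begin{theorem}\label{thm:edge}
Assume {\rm(E)}. With error constants depending only on $t,C_0,k$,
\begin{align}
\pi\tau W^{-1}\Omega^k\,\Ov_N^{(k)}(z)&=\hat\nu\big(|\hat w|^{2k}\big)+O(N^{-1/4}),\qquad k\ge0,\label{eq:edgek}\\
\pi\tau W^{-1}\Ov_N^{(0)}(z)&=\int_0^\infty\PP\Big(\mathcal N+\sum_{j\le t}\frac{E_j}{x+\hat S_{jj}^2}>x+\hat\delta\Big)\dd x+O(N^{-1/2}).\label{eq:edge0}
\end{align}
Suppose also that $\hat\delta$, $\hat S$ and the coefficients in \eqref{eq:what} converge, and let $\nu_\infty,w_\infty$ be defined by the limits. Then for every continuous $f$ on $(0,\infty)$ with $|f(o)|\le C(1+o)$,
\begin{equation}\label{eq:edgelaw}
\frac{\pi\tau\Omega}{NW}\sum_{i=1}^N\E\big(f(\Ov_{ii}/\Omega)\,\delta_{z_i}(z)\big)\longrightarrow\nu_\infty\big(|w_\infty|^2f(|w_\infty|^{-2})\big).
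\end{equation}
In particular, conditionally on $z_i=z$, the variable $\Ov_{ii}/\Omega$ converges in law, and its mean converges.
\end{theorem}

For the model of \cite{Z}, define for $t\ge1$ and $y>0$
\begin{multline}\label{eq:rho}
\varrho_t(\delta,y)=\frac1{2\pi}\int_{\R_+^2}\frac{(ab)^{t-1}}{(t-1)!^2}\,e^{\delta(y+a+b)-(y+a+b)^2/2+ab}\\
\times\det\Big[\int_0^\infty x^{t-1+j+l}\big((x+a)(x+b)+xy\big)e^{-(x+\delta)^2/2}\dd x\Big]_{j,l=0}^1\dd a\,\dd b .
\end{multline}
For $t=0$ replace $(ab)^{t-1}\dd a\,\dd b/(t-1)!^2$ by the unit mass at $a=b=0$. Expanding the determinant writes $\varrho_t$ as $e^{\delta^2-\delta y+y^2/2}$ times a polynomial in $y$, the $\IE_n(\delta)$ and the $\IE_n(y-\delta)$.

\begin{corollary}\label{cor:finite}
In the setting of \eqref{eq:zhang}, and for $f$ as in Theorem \ref{thm:edge},
\[
\frac1N\sum_{i=1}^N\E\big(f(\Ov_{ii}/\sqrt N)\,\delta_{z_i}(z)\big)\longrightarrow\frac1{\pi\tau}\int_0^\infty f(o)\,\varrho_t(\delta,1/o)\,\frac{\dd o}{o^3}.
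\]
Moreover \eqref{eq:zhang} holds with error $O(N^{-1/2})$, locally uniformly in $\hat z$, and this rate cannot be improved in general.
\end{corollary}

For $t=0$ this is Fyodorov's edge law, in the form given in \cite{O}.

Our last theorem concerns $X^\chi=X_0+\sqrt{\tau/N}\,\chi$, where $\chi$ has independent entries with
\begin{equation}\label{eq:chi}
\E\chi_{ab}=\E\chi_{ab}^2=0,\qquad \E|\chi_{ab}|^2=1,\qquad \sup_{N,a,b}\E|\chi_{ab}|^p<\infty\quad\text{for all }p .
\end{equation}
Put $\ell=(\tau\Omega/(NW))^{1/2}$, $\zeta_i=(z_i-z)/\ell$ and $o_{ij}=\Ov_{ij}/\Omega$. Let $f$ be continuous on $\C^m\times\C^{m\times m}$ and vanish when its first argument is outside a compact set. Define
\[
\mathcal S_f(\chi)=\sum f\big((\zeta_{i_a})_{a\le m},(o_{i_ai_b})_{a,b\le m}\big),
\]
where the sum is over $m$-tuples of distinct simple eigenvalues of $X^\chi$.

\begin{theorem}\label{thm:univ}
Assume {\rm(E)} and \eqref{eq:chi}. Then $\mathcal S_f(\chi)$ is tight, and for every bounded continuous $\Psi$,
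\[
\E\Psi(\mathcal S_f(\chi))-\E\Psi(\mathcal S_f(G))\longrightarrow0 .
\]
If $m=1$ and $f$ is bounded, then $\mathcal S_f(G)$ is uniformly integrable. Hence every limit in law of the point process $\sum_i\delta_{(\zeta_i,o_{ii})}$ of $X^\chi$ has as its intensity the corresponding limit of the Gaussian intensities of Theorem \ref{thm:edge}.
\end{theorem}

\begin{remark}
The parameter $\hat\kappa$ separates two regimes. For $t=0$ it is a multiple of the trace $\Tr Y^{-2}(Y^*)^{-1}$, whose vanishing defines critical points in \cite{CEJ}.
\begin{itemize}
\item[(I)] At a sharp edge, $|\hat\kappa|\asymp N^{1/4}$. The self-overlap has order $\sqrt N$, and $|w_\infty|=|\xi|$. The limit law depends only on the limits of $\hat\delta$ and $\hat S$.
\item[(II)] At a critical edge, $\hat\kappa=O(1)$. The self-overlap has order $N$, and all three terms of \eqref{eq:what} survive. If $\hat S=0$ and $t\ge1$, unitary invariance in $u$ and $v$ gives
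\[
(1+|\hat\kappa|^2)\,\hat\nu(|\hat w|^2)=|\hat\kappa|^2\hat\nu(|\xi|^2)+t^{-2}\Tr(\hat B^*\hat B)\,\hat\nu(|u|^2|v|^2)+\hat\sigma^2\hat\nu(1).
\]
So even the conditional mean $\hat\nu(1)/\hat\nu(|\hat w|^2)$ depends on the angles between the left and right kernels of $X_0-z$, and not only on their dimension.
\end{itemize}
The mean self-overlap \eqref{eq:edge0} is the same in both regimes.
\end{remark}

\begin{remark}
Theorem \ref{thm:univ} is a statement in law. We do not prove convergence of the mean self-overlap for non-Gaussian entries, and we do not compute the Gaussian limits for $m\ge2$.
\end{remark}

\subsection{Structure of this paper}

Section \ref{sec:general} proves Theorem \ref{thm:general}, and Section \ref{sec:exact} proves Proposition \ref{prop:exact}. The edge limits are derived in Section \ref{sec:edge} and universality in Section \ref{sec:univ}. Three auxiliary propositions are proved in Section \ref{sec:props}. Apart from classical formulas, the only external input is the local law of \cite{CCEJ}, which is needed for Theorem \ref{thm:univ} alone.

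\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

By Proposition \ref{prop:exact} we must compare $\nu^{(n)}(|w^{(n)}|^{2k})$ for $n=N$ and $n=t$. Constants in this section are absolute, except in Step 4.

\medskip\noindent{\bf Step 1: Scaling.}
For $\lambda>0$, substitute $(\xi,u,v,x)=(\lambda^{1/2}\xi',\lambda^{-1/2}u',\lambda^{-1/2}v',\lambda x')$ in \eqref{eq:nu}. Counting powers of $\lambda$ shows that
\begin{equation}\label{eq:scale}
\nu_{\delta,\gamma,S}\quad\text{becomes}\quad\lambda\,\nu_{\lambda\delta,\,\lambda^2\gamma,\,\lambda^{-1/2}S}.
\end{equation}
Accordingly we divide $s_j^2$ and $L$ by $\lambda$, and multiply $r_j$, $w^{(n)}$ and $\Sigma$ by $\lambda$. The bounds to be proved are invariant. We may therefore assume
\begin{equation}\label{eq:norm}
\sum_{j=1}^Nr_j^2=1,\qquad h=r_{t+1},\qquad \delta^{(n)}+\gamma^{(n)}L=\frac1L+\sum_{j\le n}r_j ,
\end{equation}
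where the last identity is the scale covariant form of \eqref{eq:L}. Now $L$ may be any positive number. We still have $r_j(L+s_j^2)=1$.

\medskip\noindent{\bf Step 2: Contour integrals.}
Fix $\xi,x_1,x_2$ and suppose first that $\gamma=\gamma^{(n)}>0$. Insert $\varphi_\gamma(y)=\int e^{\alpha y+\gamma\alpha^2/2}\dd\alpha/(2\pi\ii)$ twice in \eqref{eq:nu}, with variables $\alpha,\beta$ on the vertical line through $L+|\xi|^2/2$. For $j\le n$ the pair $(u_j,v_j)$ then has a Gaussian weight with matrix
\[
K_j=\begin{bmatrix}s_j^2+\alpha&-\bar\xi s_j\\-\xi s_j&s_j^2+\beta\end{bmatrix}.
\]
Its Hermitian part is positive definite, because $\sqrt2\,|\xi|s_j\le s_j^2+|\xi|^2/2$. Put
\begin{gather*}
e_1=\alpha+\beta-|\xi|^2-2L,\qquad e_2=(\alpha-L)(\beta-L)+L|\xi|^2,\\
\Delta_j=r_j^2\det K_j=1+r_je_1+r_j^2e_2,\qquad
\Gamma_j=(r_jK_j)^{-1}=\frac1{\Delta_j}\begin{bmatrix}1+r_j(\beta-L)&r_js_j\bar\xi\\ r_js_j\xi&1+r_j(\alpha-L)\end{bmatrix}.
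\end{gather*}
Let $\langle\cdot\rangle_n$ be the Wick expectation of polynomials in which the pairs $r_j^{-1/2}(u_j,v_j)$ are independent, with covariance $\Gamma_j$ for $j\le n$ and identity covariance for $j>n$. With $\tilde x=x-L$, define
\[
\Theta_n(x)=e^{-\tilde x/L-\gamma^{(n)}\tilde x^2/2}\prod_{j\le n}(1+r_j\tilde x)e^{-r_j\tilde x},\qquad
\Xi_n=e^{e_1/L+\gamma^{(n)}(e_1^2-2e_2)/2}\prod_{j\le n}\frac{e^{r_je_1}}{\Delta_j}.
\]
Integrating out $u,v$ and using \eqref{eq:norm}, we get
\begin{equation}\label{eq:contour}
\nu^{(n)}\big(|w^{(n)}|^{2k}\big)=\int_{\R_+^2}\frac{(x_1-x_2)^2}2\,\dd x_1\dd x_2\int_\C\frac{\dd\xi}\pi\iint\frac{\dd\alpha\,\dd\beta}{(2\pi\ii)^2}\,\Theta_n(x_1)\Theta_n(x_2)\,\Xi_n\,J_n ,
\end{equation}
where $J_n=\langle D(x_1)D(x_2)|w^{(n)}|^{2k}\rangle_n$.

To gain exponential decay we bend the contours to the left. Let $\rho_0=(L|\xi|^2+|\xi|^4/4)^{1/2}$, and for a small $\theta>0$ take
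\begin{equation}\label{eq:bent}
\alpha=L+\tfrac12|\xi|^2+\ii a-\theta(|a|+\rho_0),\qquad \beta=L+\tfrac12|\xi|^2+\ii b-\theta(|b|+\rho_0),\qquad a,b\in\R .
\end{equation}
Put $\rho=|a|+|b|+\rho_0$ and $R=1+\rho+|\tilde x_1|+|\tilde x_2|$. Let $\omega(x)=\max(1,(1+r_1\tilde x)^{-1})$, and write $\omega_n=\omega$ for $n\ge1$ and $\omega_0=1$.

\begin{proposition}\label{prop:weights}
There are absolute constants $\theta,c,c_1\in(0,\frac12)$ with the following properties. No $\Delta_j$ vanishes while the contours are moved to \eqref{eq:bent}. On these contours:
\begin{itemize}
\item[(i)] $\|\Gamma_j\|\le C$ and $|\Delta_j^{-1}-1|\le C\min(1,r_j\rho)$. The diagonal entries of $\Gamma_j$ are $1+O(r_j\rho)$, and the other two are $O(\sqrt{r_j\rho})$.
\item[(ii)] $|\Xi_n|\le Ce^{-c\rho}$ and $\omega_n(x)\Theta_n(x)\le Ce^{-x/L-c|\tilde x|}$.
\item[(iii)] If $hR\le c_1$, then $\log(\Xi_N/\Xi_t)$ and $\log(\Theta_N(x_i)/\Theta_t(x_i))$ are $O(hR^3)$.
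\end{itemize}
\end{proposition}

The factor $e^{\gamma(\alpha^2+\beta^2)/2}$ justifies the deformation. For $n=N$, where $\gamma=0$, replace $\varphi_0$ by $\varphi_\epsilon$, deform the contours, and then let $\epsilon\downarrow0$ with $\xi,x_1,x_2$ fixed. Dominated convergence applies by (ii). So \eqref{eq:contour} holds on the contours \eqref{eq:bent} for both values of $n$.

\begin{proposition}\label{prop:wick}
Let $A_k=C^{k+1}(k!)^2\Sigma^{2k}(1+L)^2$ with $C$ large enough. On the contours \eqref{eq:bent},
\[
|J_n|\le A_k\,\omega_n(x_1)\omega_n(x_2)R^2e^{c\rho/2}.
\]
If $hR\le c_1$, then $|J_N-J_t|\le\varepsilon_kA_k\,\omega(x_1)\omega(x_2)R^Ce^{c\rho/2}$.
\end{proposition}

\noindent{\bf Step 3: Comparison.}
By the two propositions, both integrands in \eqref{eq:contour} are bounded by
\begin{equation}\label{eq:envelope}
CA_kR^Ce^{-c\rho/2}\prod_{i=1}^2e^{-x_i/L-c|\tilde x_i|}.
\end{equation}
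Their difference is bounded by $\varepsilon_k$ times an expression of the same form. For $hR>c_1$ this follows from $1\le hR/c_1$. For $hR\le c_1$ use the two difference bounds and the inequality $|e^y-e^{y'}|\le|y-y'|\max(|e^y|,|e^{y'}|)$; note that $\omega\le2$ in this region when $t=0$.

Since $|\xi|^2=2(L^2+\rho_0^2)^{1/2}-2L$, we have $\dd|\xi|^2\le C(1+L)^{-1}(1+\rho_0)\dd\rho_0$. Each $x_i$ integral contributes at most $C\min(1,L)$. The integral of \eqref{eq:envelope} is therefore at most
\[
C^{k+1}(k!)^2\Sigma^{2k}(1+L)\min(1,L)^2\le 2C^{k+1}(k!)^2\Sigma^{2k}L .
\]
This proves \eqref{eq:general} and the two upper bounds.

\medskip\noindent{\bf Step 4: The lower bound.}
The integrand in Proposition \ref{prop:sv}(i) below decreases in $x$. Keeping only $x\le L$ shows that the ratio of $\pi\tau\Ov_N^{(0)}$ to the original $L$ is at least $\PP(\sum_jr_j(E_j-1)>1/L)$. This probability is scale invariant, and under \eqref{eq:norm} we have $1/L\le m_0^{-1/2}$. If $r_1$ is small in terms of $m_0$, the Berry--Esseen theorem bounds it below. Otherwise $r_1(E_1-1)>m_0^{-1/2}+2$ with probability at least $c(m_0)$. The sum of the remaining terms is independent of $E_1$, and exceeds $-2$ with probability at least $3/4$ by Chebyshev's inequality. \qed

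\section{Proof of Proposition \ref{prop:exact}}\label{sec:exact}

We use a Kac--Rice argument. Fyodorov \cite{F25} developed such an approach for an eigenvalue and its right eigenvector; here both eigenvectors are kept. The link between overlaps and small singular values is also used in \cite{BD,BKMS}.

\medskip\noindent{\bf Step 1: Singular matrices.}
The matrices of rank $N-1$ form a complex hypersurface. For such a matrix $M$, let $\bu,\bv$ be unit vectors with $\bu^*M=0$ and $M\bv=0$, and let $y_2\le\dots\le y_N$ be its nonzero squared singular values. The unit normal at $M$ is $\bu\bv^*$. On the hypersurface define
\[
\mu_Y(\dd M)=\pi^{1-N^2}e^{-\|M-Y\|_{\rm HS}^2}\,{\rm vol}(\dd M).
\]
The map $(z,M)\mapsto M+z$ has real Jacobian $|\bu^*\bv|^2$. By the area formula, for measurable $\mathcal F\ge0$,
\begin{equation}\label{eq:kacrice}
\E\sum_i\Ov_{ii}\,\mathcal F\big(z_i,\sqrt{N/\tau}\,(X-z_i)\big)=\frac N{\pi\tau}\int_\C\mu_{Y(z)}\big(\mathcal F(z,\cdot)\big)\,\dd z .
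\end{equation}

Complete $\bu,\bv$ to unitary matrices $[\bu,U_1]$ and $[\bv,V_1]$, and write $M=U_1M'V_1^*$ and $Y'=U_1^*YV_1$. Differentiating $M\bv=0$ and $\bu^*M=0$ gives
\[
U_1^*\,\dd M\,\bv=-M'V_1^*\dd\bv,\qquad \bu^*\dd M\,V_1=-\dd\bu^*U_1M' .
\]
Thus ${\rm vol}(\dd M)$ is $|\det M'|^4\dd M'$ times two Fubini--Study volumes, each of total mass $\pi^{N-1}/(N-1)!$. Also
\[
\|M-Y\|_{\rm HS}^2=\|M'-Y'\|_{\rm HS}^2+|Y\bv|^2+|Y^*\bu|^2-|\bu^*Y\bv|^2 .
\]
Give $\bu,\bv$ independent uniform phases. Their density under $\mu_Y$, relative to the uniform probability measure on the two spheres, is then
\begin{equation}\label{eq:uv}
\frac1{(N-1)!^2}\,e^{-|Y\bv|^2-|Y^*\bu|^2+|\bu^*Y\bv|^2}\;\E|\det(Y'+G')|^4 ,
\end{equation}
where $G'$ is a standard Gaussian matrix of size $N-1$.

\medskip\noindent{\bf Step 2: The determinant.}
Let $\psi_a(y)=e^{-y-a}I_0(2\sqrt{ay})$ be the density of $|\sqrt a+g|^2$. If an $n\times n$ matrix $A$ has distinct squared singular values $a_j$, then those of $A+G$ have joint density
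\begin{equation}\label{eq:jpdf}
\frac1{n!}\prod_{i<j}\frac{y_j-y_i}{a_j-a_i}\,\det[\psi_{a_j}(y_i)]_{i,j=1}^n ,
\end{equation}
see \cite{BP,DF}. The moments $\pi_l(a)=\int y^l\psi_a(y)\dd y=l!\,L_l(-a)$ are Laguerre polynomials. Andr\'eief's identity gives
\[
\E|\det(A+G)|^4=\frac{\det[\pi_{l+1}(a_j)]_{j,l=1}^n}{\prod_{i<j}(a_j-a_i)}.
\]
By the Christoffel--Heine formula \cite{BH}, the right side is the mean of $\prod_j(x_1+a_j)(x_2+a_j)$ in the two point Laguerre ensemble. We obtain the following known duality (see \cite{G,LZ1}), which extends to all $Y'$ by continuity:
\begin{equation}\label{eq:dual}
\E|\det(Y'+G')|^4=\frac12\int_{\R_+^2}(x_1-x_2)^2\prod_{i=1}^2e^{-x_i}\det(x_i+Y'^*Y')\,\dd x_i .
\end{equation}

Use the coordinates $u_j=p_j^*\bu$ and $v_j=q_j^*\bv$, and put $S=S^{(N)}$. Then $\bu^*Y\bv=u^*Sv$ and $\bu^*\bv=w^{(N)}$. Jacobi's complementary minor identity for $\left[\begin{smallmatrix}\sqrt x&Y\\-Y^*&\sqrt x\end{smallmatrix}\right]$ gives
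\[
\det(x+Y'^*Y')=\det(x+S^2)\,D(x),
\]
with $\gamma=0$ in $D$. So \eqref{eq:dual} equals $F$ at $\delta=1$, $\gamma=0$.

Finally, $e^{|u^*Sv|^2}=\pi^{-1}\int e^{-|\xi|^2+2\Re(\bar\xi u^*Sv)}\dd\xi$, and $\varphi_0(1-|u|^2)\dd u$ is $\pi^N/(N-1)!$ times the uniform probability measure. Hence \eqref{eq:uv} is the $(u,v)$ marginal of $\nu_{1,0,S}=\nu^{(N)}$. Together with \eqref{eq:kacrice} this proves the proposition. \qed

\medskip
We record two further facts about $\mu_Y$. Almost every matrix can be written in exactly one way as $M+s\bu\bv^*$ with $|s|^2<y_2$, once the phases of $\bu,\bv$ are fixed. The Jacobian $\prod_{i<j}(y_i-y_j)^2$ of the singular value decomposition shows that in these coordinates the law of $Y+G$ is
\begin{equation}\label{eq:tube}
e^{2\Re(\bar s\,\bu^*Y\bv)-|s|^2}\prod_{j\ge2}\Big(1-\frac{|s|^2}{y_j}\Big)^2\,\mathbf 1_{|s|^2<y_2}\;\mu_Y(\dd M)\,\frac{\dd s}\pi .
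\end{equation}

\begin{proposition}\label{prop:sv}
Let $T_x=\sum_{j=1}^NE_j/(x+s_j^2)$. For every $Y$:
\begin{itemize}
\item[(i)] $\pi\tau\Ov_N^{(0)}(z)=\mu_Y(1)=\int_0^\infty\PP(T_x>1)\,\dd x$, and $\PP(T_x>1)\le e^{1-x/L}$;
\item[(ii)] $\mu_Y\big(\sum_{j\ge2}y_j^{-1}\big)\le e^2L^2$;
\item[(iii)] $\E\log\det\big(1+L^{-1}((Y+G)^*(Y+G))^{-1}\big)$ is bounded by an absolute constant.
\end{itemize}
\end{proposition}

\section{Proofs of Theorem \ref{thm:edge} and Corollary \ref{cor:finite}}\label{sec:edge}

\noindent{\bf Step 1: The parameters.}
By (E) and \eqref{eq:L},
\[
\sum_{j>t}\frac L{s_j^2(L+s_j^2)}+O(N^{-1/2})=\frac1L+\sum_{j\le t}r_j .
\]
The sum on the left has order $L/N$, and the right side has order $1/L$. Hence $L\asymp\sqrt N$, $\gamma^{(0)}\asymp1/N$ and $h\asymp N^{-1/2}$. For $j>t$ we have $r_j=s_j^{-2}(1+O(N^{-1/2}))$ and $r_j+Lr_j^2=s_j^{-2}+O(N^{-2})$. With $\lambda=(\gamma^{(t)})^{-1/2}$ it follows that
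\[
\lambda=W(1+O(N^{-1/2})),\qquad \lambda\delta^{(t)}=\hat\delta+O(N^{-1/2}),\qquad \lambda^{3/2}\kappa^{(t)}=\hat\kappa+O(N^{-1/4}).
\]
Since $B$ is unitary, $\sum r_jr_l|B_{jl}|^2\le\gamma^{(0)}$. Also $\kappa^{(0)}=\kappa^{(t)}+O(N^{-3/4})$. Therefore
\begin{equation}\label{eq:sizes}
L\asymp W,\qquad \Sigma^2\le C/\Omega .
\end{equation}

\noindent{\bf Step 2: Moments.}
For $\gamma=1$ put $y=|\xi|^2$, $a=|u|^2$, $b=|v|^2$. The density \eqref{eq:nu} is then $F/(2\pi^{2n+2})$ times
\begin{equation}\label{eq:quartic}
\exp\Big(-\delta^2+\delta(y+a+b)-\tfrac12(y^2+a^2+b^2)-yb-|Su|^2-|\xi u-Sv|^2\Big).
\end{equation}
So all moments of $\nu_{\delta,1,S}$ are finite and are smooth functions of $(\delta,S)$.

Rescale $\nu^{(t)}$ by \eqref{eq:scale} with the above $\lambda$. In the new variables, $\lambda w^{(t)}$ is the sum of $\lambda^{3/2}\kappa^{(t)}\xi+u^*\hat Bv$ and two further terms. The first collects the pairs $(j,l)$ with exactly one index above $t$. Given $u,v$, it is Gaussian with variance $O(N^{-1/2}(|u|^2+|v|^2))$. The second collects the pairs with both indices above $t$. It is independent of $(\xi,u,v)$ and has the law of $g\,(\mathbf g^*Q\mathbf g)^{1/2}$. Here $\mathbf g$ is a standard Gaussian vector independent of $g$, and $Q\ge0$ satisfies $\Tr Q=\hat\sigma^2+O(N^{-1/2})$ and $\|Q\|=O(1/N)$. Thus $(\mathbf g^*Q\mathbf g)^{1/2}=\hat\sigma+O(N^{-1/2})$ in every $L^p$.

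Theorem \ref{thm:general} and \eqref{eq:sizes} now give \eqref{eq:edgek}. For $k=0$ they give the better error $O(N^{-1/2})$.

\medskip\noindent{\bf Step 3: The total mass.}
To prove \eqref{eq:edge0} it remains to identify $\nu_{\delta,1,S}(1)$ for fixed $(\delta,S)$. Take $s_j=N^{1/4}S_{jj}$ for $j\le t$ and $s_j^2=N+\delta\sqrt N$ for $j>t$. Then $(\hat\delta,\hat S)\to(\delta,S)$. By the central limit theorem, $W(T_{Wx}-1)$ converges in law to
\[
\mathcal N+\sum_{j\le t}\frac{E_j}{x+S_{jj}^2}-x-\delta .
\]
Proposition \ref{prop:sv}(i) and dominated convergence show that $\pi\tau W^{-1}\Ov_N^{(0)}$ tends to the integral in \eqref{eq:edge0}, evaluated at $(\delta,S)$. By Step 2 it also tends to $\nu_{\delta,1,S}(1)$.

\medskip\noindent{\bf Step 4: Convergence in law.}
Let $\mathfrak m_N$ be the image of $W^{-1}\mu_Y$ under $M\mapsto\Omega|\bu^*\bv|^2$. By \eqref{eq:edgek}, its moments converge to those of the image $\mathfrak m$ of $\nu_\infty$ under $|w_\infty|^2$. They are at most $C^{k+1}(k!)^2$, by Theorem \ref{thm:general} and \eqref{eq:sizes}. Carleman's criterion on the half-line therefore gives $\mathfrak m_N\to\mathfrak m$ weakly.

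The coefficients of $\xi$ and $g$ in $w_\infty$ do not both vanish, so $\mathfrak m(\{0\})=0$. The function $y\mapsto yf(1/y)$ is continuous on $(0,\infty)$ and bounded by $C(1+y)$. Since second moments are bounded, its integrals converge. This is \eqref{eq:edgelaw}, and Theorem \ref{thm:edge} is proved.

\medskip\noindent{\bf Step 5: Finite rank.}
In the setting of \eqref{eq:zhang}, exactly $t$ singular values of $A_0-z$ are $O(N^{-1/2})$ and the others are bounded below. The remaining block of $X_0-z$ is $-z$ times the identity. So (E) holds, with $\hat\delta=\delta+O(N^{-1/2})$ and $\hat S=O(N^{-1/4})$. Each of $W$, $|\hat\kappa|^2$ and $\Omega$ equals $\sqrt N+O(1)$.

Consequently $\nu_\infty$ has $S=0$, and $|w_\infty|=|\xi|$. Polar coordinates in \eqref{eq:quartic} show that $|\xi|^2$ has density $\varrho_t(\delta,\cdot)$ under $\nu_{\delta,1,0}$. Step 4, with $\sqrt N$ in place of $\Omega$, gives the stated limit.

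The mass $\nu_{\delta,1,S}(1)$ is smooth in real diagonal $S$, and it is even in $S$, as the substitution $v\mapsto-v$ shows. Hence
\[
\pi\tau N^{-1/2}\Ov_N^{(0)}(z)=\nu_{\delta,1,0}(1)+O(N^{-1/2}).
\]
This leading term must coincide with the one in \eqref{eq:zhang}, which gives the improved rate.

For optimality take $X_0=0$. Proposition \ref{prop:sv}(i) gives $\pi\tau\Ov_N^{(0)}(z)=\E(E_1+\dots+E_N-N|z|^2/\tau)_+$. At $\hat z=0$ and $\hat z=\ii$ we have $N|z|^2/\tau=N$ and $N+1$ respectively, so the two values differ by $\frac12+o(1)$. Both points have $\delta=0$. Thus the error cannot be $o(N^{-1/2})$. \qed

\section{Proof of Theorem \ref{thm:univ}}\label{sec:univ}

We encode the eigenvalues and overlaps in one analytic function, normalized to lie in a compact family. Its law is then compared by a Green function argument of the kind introduced for edge eigenvalues in \cite{CES}.

Let $\mathbb D$ be an open disc of radius $R_0$ about $0$, so large that $\mathbb D^m$ contains the compact set in the definition of $f$. Constants may depend on $R_0,t,C_0$. Put
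\[
\lambda=(\Omega/W)^{1/2}\le W^{1/2},\qquad Y(\zeta)=Y-\lambda\zeta,\qquad M(\zeta)=Y(\zeta)+\chi .
\]
Then $M(\zeta)=\sqrt{N/\tau}\,(X^\chi-z-\ell\zeta)$, and the $\zeta_i$ are the zeros of $\det M(\zeta)$.

\medskip\noindent{\bf Step 1: Estimates in the window.}
Let $Y_1$ be $Y$ with $s_1,\dots,s_t$ replaced by $\sqrt N$, and put $Y_1(\zeta)=Y_1-\lambda\zeta$. For $|\zeta|\le R_0+1$ all singular values of $Y_1(\zeta)$ have order $\sqrt N$. The function $\phi(\zeta)=\Tr(Y_1(\zeta)^*Y_1(\zeta))^{-1}$ satisfies
\[
\partial_\zeta\phi(0)=\lambda\Tr Y_1^{-2}(Y_1^*)^{-1}=\lambda\big(W^{-3/2}\hat\kappa+O(N^{-3/2})\big)=O(N^{-1/2}),
\]
and its second derivatives are $O(\lambda^2/N)=O(N^{-1/2})$. Hence
\begin{equation}\label{eq:phi}
\phi(\zeta)=1+O(N^{-1/2}).
\end{equation}
Similarly $\Tr Y_1(\zeta)^{-2}(Y_1(\zeta)^*)^{-1}$ varies by $O(N^{-3/4})$.

The matrix $Y(\zeta)$ has $t$ singular values $O(N^{1/4})$. Its inverse on the remaining singular directions differs from $Y_1(\zeta)^{-1}$ by a matrix of rank at most $3t$ and norm $O(N^{-1/2})$. So (E) holds uniformly at the points $z+\ell\zeta$, and the value of $\hat\kappa$ there is $O(1+|\hat\kappa|)$.

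Put $\mu_\zeta=W^{-1}\mu_{Y(\zeta)}$ and $w=\sqrt\Omega\,\bu^*\bv$. By Theorem \ref{thm:general}, \eqref{eq:sizes} and Proposition \ref{prop:sv}(ii),
\begin{equation}\label{eq:window}
\mu_\zeta\Big(1+|w|^4+\sum_{j\ge2}(Wy_j)^{-1}\Big)\le C .
\end{equation}
For $\chi=G$, formula \eqref{eq:kacrice} reads
\begin{equation}\label{eq:palm}
\E\sum_i\mathcal F(\zeta_i,M(\zeta_i))=\frac1\pi\int\mu_\zeta\big(|w|^2\mathcal F(\zeta,\cdot)\big)\dd\zeta .
\end{equation}
In particular the Gaussian points $\zeta_i$ have bounded intensity on $|\zeta|\le R_0+1$.

\medskip\noindent{\bf Step 2: Gaussian eigenvalues are separated.}
Let $\chi=G$, and let $n_\epsilon$ count the $\zeta_i\in\mathbb D$ that lie within $\epsilon$ of another $\zeta_j$. We claim that
\begin{equation}\label{eq:sep}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\E n_\epsilon=0 .
\end{equation}
Fix $\zeta_0\in\mathbb D$. Let $\mathcal B_\epsilon$ be the set of singular matrices $M$ for which $p(\zeta)=\det(M-\lambda\zeta)$ has at least two zeros in $|\zeta|\le\epsilon$. For $K>1$ let
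\[
\mathcal A_K=\Big\{|w|\ge1/K,\ \sum_{j\ge2}(Wy_j)^{-1}\le K^2\Big\}.
\]
By \eqref{eq:window} and the Cauchy--Schwarz inequality,
\[
\mu_{\zeta_0}(|w|^2\mathbf 1_{\mathcal B_\epsilon})\le C/K+C\mu_{\zeta_0}(\mathcal A_K\cap\mathcal B_\epsilon)^{1/2}.
\]
In view of \eqref{eq:palm}, it suffices to show for fixed $K$ that the last term tends to zero with $\epsilon$, uniformly in $N$ and $\zeta_0$.

For $M\in\mathcal A_K$ consider $M_s=M+W^{-1/2}s\,\bu\bv^*$, with $s$ in a half-disc of radius $1/(2K)$ on which $\Re(\bar s\,\bu^*Y(\zeta_0)\bv)\ge0$. For these $(M,s)$, formula \eqref{eq:tube} shows that the law of $Y(\zeta_0)+G$ dominates $c\,\mu_{\zeta_0}(\dd M)\dd s$.

Fix $\epsilon'\in(0,1)$, and call $s$ bad if $\det(M_s-\lambda\zeta)$ has a zero in $|\zeta|<\epsilon'$. Since the intensity is bounded, the set of bad pairs $(M,s)$ has measure at most $C\epsilon'^2$. So, outside a set of $M$ of $\mu_{\zeta_0}$-measure $CK^2\epsilon'^2$, at most half of the half-disc is bad. For such $M$ we can choose three values of $s$ that are not bad and have mutual distances at least $1/(8K)$.

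Now $\det(M_s-\lambda\zeta)=p(\zeta)+sq(\zeta)$, where $q(\zeta)=W^{-1/2}\bv^*\adj(M-\lambda\zeta)\bu$. In $|\zeta|<\epsilon'$, therefore, $p$ and $q$ have no common zero, and the meromorphic function $-p/q$ omits the three chosen values. By Montel's theorem, all functions omitting such a triple form a normal family, which depends only on $K$ and $\epsilon'$.

Since $\adj M$ is a nonzero multiple of $\bv\bu^*$, the function $-p/q$ vanishes at $0$ with derivative $\lambda W^{1/2}\bu^*\bv=w$, and $|w|\ge1/K$. Normality and Hurwitz's theorem give $\epsilon=\epsilon(K,\epsilon')>0$ such that it has no other zero in $|\zeta|\le\epsilon$. Hence $\mu_{\zeta_0}(\mathcal A_K\cap\mathcal B_\epsilon)\le CK^2\epsilon'^2$, which proves \eqref{eq:sep}.

The number of $\zeta_i$ in $\mathbb D$ is at most $C\epsilon^{-2}+n_\epsilon$. So \eqref{eq:sep} also proves the uniform integrability stated in the theorem.

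\medskip\noindent{\bf Step 3: A compact family.}
Choose $C_1$ so that $L\le C_1W$ at every point of the window. For general $\chi$ define
\[
P(\zeta,\zeta',y)=\det\Big(M(\bar\zeta')^*M(\zeta)+\frac y{C_1W}\Big)
=\sum_{|I|=|J|}\Big(\frac y{C_1W}\Big)^{N-|I|}\det M(\zeta)_{IJ}\,\overline{\det M(\bar\zeta')_{IJ}} .
\]
This expansion shows that $\log P(\zeta,\bar\zeta,1)$ is subharmonic, and that
\[
|P(\zeta,\zeta',y)|^2\le P(\zeta,\bar\zeta,1)\,P(\bar\zeta',\zeta',1)\qquad\text{for }|y|\le1 .
\]
Let $H$ be holomorphic in $\mathbb D$, with $2\Re H$ equal to the Poisson integral of $\log P(\zeta,\bar\zeta,1)$ over $\partial\mathbb D$. Put
\[
\tilde P(\zeta,\zeta',y)=e^{-H(\zeta)-\overline{H(\bar\zeta')}}P(\zeta,\zeta',y).
\]
Let $\mathcal K$ be the space of holomorphic functions on $\mathbb D^2\times\{|y|<1\}$ that are bounded by $1$ and real at the points $(\zeta,\bar\zeta,y)$ with $0<y<1$. It is compact and metrizable for locally uniform convergence. By the maximum principle $\tilde P\in\mathcal K$.

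At a simple eigenvalue, $\adj M(\zeta_i)=c_i\Pi_i$ with $c_i\ne0$, and $(\det M)'(\zeta_i)=-\lambda c_i$. Consequently
\begin{equation}\label{eq:oij}
o_{ij}=C_1\,\frac{\partial_y\tilde P}{\partial_\zeta\partial_{\zeta'}\tilde P}(\zeta_i,\bar\zeta_j,0).
\end{equation}
Moreover $\tilde P(\zeta,\zeta',0)=d(\zeta)\overline{d(\bar\zeta')}$, where $d=e^{-H}\det M$ satisfies $|d|\le1$. By Montel's theorem every limit of such functions factorizes in the same way.

\medskip\noindent{\bf Step 4: Gaussian limits are nondegenerate.}
Let $\chi=G$. By Jensen's formula, $-\log\tilde P(0,0,0)$ equals $2\sum_{\zeta_i\in\mathbb D}\log(R_0/|\zeta_i|)$ plus the average of $\log(P(\zeta,\bar\zeta,1)/P(\zeta,\bar\zeta,0))$ over $\partial\mathbb D$. Both terms have bounded expectation, by Step 1 and Proposition \ref{prop:sv}(iii). So for every limit in law of $\tilde P$, the factor $d$ almost surely satisfies $d(0)\ne0$. By \eqref{eq:sep} and Hurwitz's theorem, its zeros are almost surely simple.

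\medskip\noindent{\bf Step 5: Resolvent bounds.}
Write $\mathcal H(A)=\left[\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right]$. We use the following special case of the isotropic local law \cite[Theorem 3.3]{CCEJ}, which covers both sharp and critical edges (see also \cite{CEJ}).
\begin{quote}
Let $\|A\|+\|A^{-1}\|\le C$ and $N^{-1}\Tr(A^*A)^{-1}=1+O(N^{-1/2})$, and let $\chi$ satisfy \eqref{eq:chi}. Fix a small $\epsilon>0$ and put $\eta_1=N^{-3/4+\epsilon}$. Let $\varpi\asymp\eta_1^{1/3}$ be the positive solution of $\varpi=\eta_1+\varpi N^{-1}\Tr(A^*A+\varpi^2)^{-1}$. Then for all $\epsilon',D_0>0$, uniformly in $A$ and in deterministic unit vectors $\mathbf x,\mathbf y$, with probability $1-O(N^{-D_0})$,
\[
\Big|\mathbf x^*\Big((\mathcal H(A+N^{-1/2}\chi)-\ii\eta_1)^{-1}-(\mathcal H(A)-\ii\varpi)^{-1}\Big)\mathbf y\Big|\le N^{\epsilon'}\sqrt{\frac{\varpi}{N\eta_1}} .
\]
\end{quote}
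By \eqref{eq:phi} this applies to $A=N^{-1/2}Y_1(\zeta)$. Take $\epsilon\le1/100$ and $\epsilon'=\epsilon/3$, so that the right side is $O(N^{-1/4})=o(\varpi)$. A net argument makes the estimate simultaneous in $\zeta\in\overline{\mathbb D}$.

Write $\mathcal H(N^{-1/2}(Y-Y_1))=\mathbf V\mathbf D\mathbf V^*$, where $\mathbf V$ is a $2N\times2t$ isometry and $\mathbf D$ is Hermitian and invertible. Put $\bT=\mathcal H(N^{-1/2}Y_1)^{-1}$. For $\eta\asymp N^{-3/4}$, let $\bG$ and $\bG_1$ be the resolvents at $\ii\eta$ of $\mathcal H(N^{-1/2}M(\zeta))$ and $\mathcal H(N^{-1/2}(Y_1(\zeta)+\chi))$ respectively. The spectral theorem gives
\begin{gather*}
\frac\eta{\eta_1}\Im\bG_1(\ii\eta_1)\le\Im\bG_1(\ii\eta)\le\frac{\eta_1}\eta\Im\bG_1(\ii\eta_1)\qquad(0<\eta\le\eta_1),\\
|\mathbf x^*\partial_\eta\bG_1\mathbf y|\le\eta^{-1}(\mathbf x^*\Im\bG_1\mathbf x)^{1/2}(\mathbf y^*\Im\bG_1\mathbf y)^{1/2}.
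\end{gather*}
Also $\Im(\mathcal H(A)-\ii\varpi)^{-1}\asymp\varpi$ and $\|(\mathcal H(A)-\ii\varpi)^{-1}-\bT\|\le C\varpi$. Hence, with probability $1-O(N^{-D_0})$,
\[
|\mathbf x^*(\bG_1-\bT)\mathbf y|\le N^{-1/4+2\epsilon},\qquad \mathbf V^*\Im\bG_1\mathbf V\ge N^{-1/4-\epsilon},
\]
where $\mathbf x,\mathbf y$ range over the coordinate vectors $\mathbf e_i$ and the columns of $\mathbf V$.

Put $b_i=|\mathbf V^*\bT\mathbf e_i|+N^{-1/4}$. The identity $\bG=\bG_1-\bG_1\mathbf V(\mathbf D^{-1}+\mathbf V^*\bG_1\mathbf V)^{-1}\mathbf V^*\bG_1$ gives $|\bG_{ij}-\bT_{ij}|\le CN^{1/4+5\epsilon}b_ib_j$. The diagonal of $\bT$ vanishes. Thus for $i\le N<j$,
\begin{equation}\label{eq:Lambda}
|\bG_{ij}|+|\bG_{ji}|+|\bG_{ii}\bG_{jj}|^{1/2}\le C\Lambda_{ij},\qquad \Lambda_{ij}=|\bT_{ij}|+N^{1/4+5\epsilon}b_ib_j .
\end{equation}
Since $\|\bT\|\le C$, we have $\sum|\bT_{ij}|^3\le CN$ and $\sum_i|\mathbf V^*\bT\mathbf e_i|^2\le C$. So $\sum b_i^3\le CN^{1/4}$, and
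\begin{equation}\label{eq:sumLambda}
\max\Lambda_{ij}\le CN^{1/4+5\epsilon},\qquad N^{-3/2}\sum_{i,j}\Lambda_{ij}^3\le CN^{-1/4+15\epsilon}.
\end{equation}

\noindent{\bf Step 6: Comparison.}
Let $\Phi$ be a finite product of values $\tilde P(\zeta,\bar\zeta,y)$ with $\zeta\in\mathbb D$ and $0<y<1$. Then $0\le\Phi\le1$. Moreover $\log\Phi$ is the integral of $\log P(\zeta,\bar\zeta,y)$ against a fixed finite signed measure on $\overline{\mathbb D}\times[y_0,1]$, for some $y_0>0$.

Replace the entries of $\chi$ by Gaussian ones, one at a time. Every intermediate matrix satisfies \eqref{eq:chi}. Adding $s$ to the entry $\chi_{i,j-N}$ multiplies $P(\zeta,\bar\zeta,y)$ by
\[
1+N^{-1/2}(s\bG_{ji}+\bar s\bG_{ij})+N^{-1}|s|^2(\bG_{ij}\bG_{ji}-\bG_{ii}\bG_{jj}),\qquad \eta^2=\frac y{C_1WN}.
\]
Suppose that \eqref{eq:Lambda} holds and that this entry has modulus at most $N^\epsilon$. Then $\Phi$, as a function of the entry on the disc of radius $N^\epsilon$, has derivatives of order $n\le3$ bounded by $C(N^{-1/2}\Lambda_{ij})^n$. This last property depends only on the other entries, and it has probability $1-O(N^{-D_0})$.

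Expand to second order about the value $0$. The first two moments match, so one replacement changes $\E\Phi$ by $O(N^{-3/2}\Lambda_{ij}^3+N^{-3})$. By \eqref{eq:sumLambda} the total change tends to zero.

The points $(\zeta,\bar\zeta,y)$ form a set of uniqueness for $\mathcal K$. By the Stone--Weierstrass theorem the products $\Phi$, including the empty one, span a dense subspace of $C(\mathcal K)$. So along any subsequence on which the Gaussian $\tilde P$ converges in law, the function $\tilde P$ built from $\chi$ converges to the same limit.

By Step 4, Hurwitz's theorem and \eqref{eq:oij}, $\mathcal S_f$ is a continuous function of $\tilde P$ at almost every value of this limit. Therefore $\mathcal S_f(\chi)$ and $\mathcal S_f(G)$ have the same limit in law along the subsequence. Compactness of $\mathcal K$ completes the proof. \qed

\section{Proofs of Propositions \ref{prop:weights}, \ref{prop:wick} and \ref{prop:sv}}\label{sec:props}

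\subsection{Proof of Proposition \ref{prop:weights}}

We have $|\xi|^2\le2\rho_0$ and $L|\xi|^2\le\rho_0^2$. Hence $|\alpha-L|+|\beta-L|+|e_1|\le C\rho$ and $|e_2|\le C\rho^2$.

Put $m_j=s_j^2+L+|\xi|^2/2$. Then $m_j\ge\rho_0$, $r_jm_j\ge1$ and $|\xi|^2s_j^2\le m_j^2/2$. Throughout the deformation, $s_j^2+\alpha=(m_j+\ii a)(1+O(\theta))$, and likewise for $\beta$. If $\Delta_j^0$ denotes the value of $\Delta_j$ at $\theta=0$, it follows that
\begin{equation}\label{eq:Delta}
|\Delta_j^0|\ge\tfrac12r_j^2|m_j+\ii a||m_j+\ii b|\ge\tfrac12,\qquad \Delta_j=(1+O(\theta))\Delta_j^0 .
\end{equation}
For small $\theta$ this gives $|\Delta_j|\ge\frac14$ and $\|\Gamma_j\|\le C$. The rest of (i) follows from the formulas for $\Delta_j$ and $\Gamma_j$, and from $r_js_j\le\sqrt{r_j}$.

Next, $\Re e_1\le-\theta\rho$, and for small $\theta$,
\[
\Re(e_1^2-2e_2)=-a^2-b^2-2\rho_0^2+O(\theta\rho^2)\le-\rho^2/4 .
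\]
If $r_j\rho\le c_1$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\log(e^{r_je_1}/\Delta_j)=\tfrac12r_j^2(e_1^2-2e_2)+O(r_j^3\rho^3).
\end{equation}
Fix $c_1$, independently of $\theta$, so that the real part of \eqref{eq:taylor} is at most $-r_j^2\rho^2/16$.

Now suppose that $r_j\rho>c_1$. Put $q=1+r_j^2\rho_0^2$. Since $r_jL\le1$, we have $(1+r_j|\xi|^2/2)^2\ge q$. Thus
\[
|\Delta_j^0|^2=(q-r_j^2ab)^2+r_j^2(a+b)^2(1+r_j|\xi|^2/2)^2\ge q^2+qr_j^2(a^2+b^2)\ge1+c_1^2/3 .
\]
Choose $\theta$ so small that \eqref{eq:Delta} then implies $|\Delta_j|\ge1$. It follows that $|e^{r_je_1}/\Delta_j|\le e^{-\theta r_j\rho}$.

As $r_j\le1$, in both cases $|e^{r_je_1}/\Delta_j|\le\exp(-cr_j^2\min(\rho,\rho^2))$. Because $\gamma^{(n)}+\sum_{j\le n}r_j^2=1$, multiplying these bounds gives $|\Xi_n|\le Ce^{-c\rho}$.

For $\Theta_n$, note that $r_j\tilde x\ge-1$, and that $(1+y)e^{-y}\le\exp(-c\min(|y|,y^2))$ for $y\ge-1$. If $\tilde x<0$, then $\omega$ times the factor $j=1$ equals $e^{r_1|\tilde x|}\le e^2e^{-r_1|\tilde x|}$. Multiplying as before completes the proof of (ii).

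Finally, (iii) follows from \eqref{eq:taylor}, the expansion of $\log(1+y)-y$, and $\sum_{j>t}r_j^3\le h$. \qed

\subsection{Proof of Proposition \ref{prop:wick}}

The definition of $\omega$ gives $(x+s_j^2)^{-1}\le\omega r_j$ and $x\omega\le L+|\tilde x|$. Write
\[
D(x)=\omega(1+L)\Big(\frac{x\omega}{1+L}\,\tilde U\tilde V+|\tilde Z|^2\Big),\qquad \tilde U=\frac U\omega,\quad\tilde V=\frac V\omega,\quad\tilde Z=\frac Z{\sqrt{\omega(1+L)}} .
\]
Let $Q_1,\dots,Q_8$ be $\tilde U$, $\tilde V$, $\tilde Z$ and the conjugate of $\tilde Z$, taken at $x_1$ and at $x_2$. Let $Q_9=w^{(n)}/\Sigma$ and $Q_{10}=\overline{Q_9}$. Each $Q_l$ is a constant plus a sesquilinear form in the variables $r_j^{-1/2}(u_j,v_j)$.

For $l\le8$ the matrix of this form is block diagonal. Its $j$th block has norm at most $r_j^{3/2}$ and vanishes for $j>n$; for $\tilde Z$ we use $s_j/(x+s_j^2)\le\sqrt{\omega r_j}$. By \eqref{eq:norm} and the definition of $\Sigma$, all ten matrices have Hilbert--Schmidt norm at most $1$.

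Let $\mathcal Q_n$ be the covariance matrix of $\langle\cdot\rangle_n$ times the matrix of $\sum_l\lambda_lQ_l$. If all $|\lambda_l|\le c_2$ with $c_2$ small, then $\|\mathcal Q_n\|_{\rm HS}\le\frac12$. The generating function of the Wick moments is
\begin{equation}\label{eq:gen}
\Big\langle e^{\sum\lambda_lQ_l}\Big\rangle_n=\exp\Big(\sum_l\lambda_l\langle Q_l\rangle_n+\sum_{m\ge2}\frac{\Tr\mathcal Q_n^m}m\Big).
\end{equation}

\emph{The means.} We have
\begin{gather*}
\langle U\rangle_n=\gamma^{(n)}+\sum_{j\le n}\frac{r_j^2(\Gamma_j)_{11}}{1+r_j\tilde x},\qquad
\langle Z\rangle_n=\xi\Big(\gamma^{(n)}+\sum_{j\le n}\frac{r_j^2s_j^2}{(x+s_j^2)\Delta_j}\Big),\\
\langle w^{(n)}\rangle_n=\xi\kappa^{(0)}+\xi\sum_{j\le n}B_{jj}s_jr_j^2(\Delta_j^{-1}-1),
\end{gather*}
and analogous formulas for $V$ and the conjugate forms. Here $|\xi\kappa^{(0)}|\le\rho_0\Sigma$. Since $|\Delta_j^{-1}-1|\le C\sqrt{r_j\rho}$, the last sum is at most $C\sqrt\rho\sum|B_{jj}|r_j^2\le C\sqrt\rho\,\Sigma$. Hence $|\langle Q_l\rangle_n|\le C(1+\rho)$ for all $l$.

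After decreasing $c_2$, the function \eqref{eq:gen} is bounded by $Ce^{c\rho/2}$ on the polydisc. Cauchy's estimates, of order $k$ in each of $\lambda_9,\lambda_{10}$ and of total order $4$ in the other variables, give the bound on $J_n$. For $n=0$ the forms $U,V,Z$ are constants, so the same argument works with $1$ in place of $\omega$.

\emph{The differences.} Let $hR\le c_1$, so that $|r_j\tilde x|\le\frac12$ for $j>t$. We compare $n=N$ with $n=t$ by Proposition \ref{prop:weights}(i). The means of $U$ and $V$ change by $O(hR)$. The mean of $Z$ changes by $O(|\xi|h(\rho+x))$, so that of $\tilde Z$ changes by $O(hR^2)$, because $|\xi|\sqrt L\le\rho$. The mean of $w^{(n)}$ changes by at most
\[
C|\xi|\rho\sum_{j>t}|B_{jj}|r_j^{5/2}\le C\sqrt h\,R^2\Sigma .
\]
The covariance matrices differ by $O(\sqrt{hR})$ in operator norm. The matrices of the forms differ by at most $(\sum_{j>t}r_j^3)^{1/2}\le\sqrt h$ in Hilbert--Schmidt norm. So $\|\mathcal Q_N-\mathcal Q_t\|_{\rm HS}\le C\sqrt{hR}$, and the exponents in \eqref{eq:gen} differ by $O(\sqrt h\,R^2)$.

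If $k=0$ we may set $\lambda_9=\lambda_{10}=0$. Then $\mathcal Q_N$ and $\mathcal Q_t$ are block diagonal, and their blocks with $j\le t$ agree. Each block with $j>t$ contributes $O(r_j^3)$ to the series for $n=N$, and nothing for $n=t$. In this case the exponents differ by $O(hR^2)$.

In both cases the two generating functions differ by $O(\varepsilon_kR^2e^{c\rho/2})$ on the polydisc. Cauchy's estimates finish the proof. \qed

\subsection{Proof of Proposition \ref{prop:sv}}

We use the expression of a biorthogonal kernel through ratios of characteristic polynomials, as in \cite{DF}. By continuity and Fatou's lemma we may assume that the $a_j=s_j^2$ are distinct. Let $l_k$ be the Lagrange polynomials for these nodes, and let $\mathfrak p$ be the density \eqref{eq:jpdf}.

The linear map $y^l\mapsto\pi_l$ on polynomials is $\exp(\partial_yy\partial_y)$. Its inverse is its conjugate by the reflection $y\mapsto-y$. So the polynomials $P_k$ of degree less than $N$ with $\int P_k\psi_{a_j}=\mathbf 1_{j=k}$ satisfy $P_k(-b)=\int l_k(-x)\psi_b(x)\dd x$ for $b\ge0$. Write $N!\,\mathfrak p=\det[P_k(y_i)]\det[\psi_{a_k}(y_i)]$ and expand both determinants. This gives
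\begin{equation}\label{eq:kernel}
N\int\mathfrak p(y,y_2,\dots,y_N)\prod_{j\ge2}\frac{y_j+b}{y_j-y}\,\dd y_j=\sum_k\psi_{a_k}(y)\int_0^\infty l_k(-x)\psi_b(x)\,\dd x .
\end{equation}
The tail of a sum of independent exponential variables is
\begin{equation}\label{eq:hypo}
\PP(T_x>s)=\sum_kl_k(-x)e^{-s(x+a_k)},\qquad s\ge0 .
\end{equation}
For $x\ge L$, \eqref{eq:L} gives $\E e^{(x-L)T_x}=\prod_j(1+r_j(x-L))\le e^{(x-L)(1-1/L)}$. By Markov's inequality,
\begin{equation}\label{eq:chernoff}
e^{-qx}\,\PP(T_x>1-q)\le e^{1-x/L},\qquad 0\le q\le1 .
\end{equation}
For $x<L$ this is trivial.

Letting $s\to0$ in \eqref{eq:tube} shows that under $\mu_Y$ the unordered values $y_2,\dots,y_N$ have density $N\mathfrak p(0,\cdot)$. So \eqref{eq:kernel} at $y=0$, together with \eqref{eq:hypo}, gives
\[
\mu_Y\Big(\prod_{j\ge2}(1+b/y_j)\Big)=e^{-b}\int_0^\infty I_0(2\sqrt{bx})\,\PP(T_x>1)\,\dd x .
\]
Taking $b=0$ proves (i). From now on let $b=1/L$, and recall that $\int_0^\infty I_0(2\sqrt{bx})e^{-qx}\dd x=e^{b/q}/q$. By \eqref{eq:chernoff} the right side is at most $e^2L$, which proves (ii).

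For (iii), let $y_j$ be the squared singular values of $Y+G$, and put $\mathcal R(\epsilon)=\prod_j(y_j+b)/(y_j+\epsilon b)$. We must bound $\E\log\mathcal R(0)$. Let $0<\epsilon\le\frac14$. Lagrange interpolation of $1/(y+\epsilon b)$ at the nodes $y_j$ gives
\[
\mathcal R(\epsilon)=1+\sum_i\frac{(1-\epsilon)b}{y_i+\epsilon b}\prod_{j\ne i}\frac{y_j+b}{y_j-y_i}.
\]
The Laplace transform of $\psi_a$ yields
\[
\int_0^\infty\frac{\psi_a(y)}{y+\epsilon b}\,\dd y=\int_0^1e^{\epsilon b-\epsilon b/q}e^{-a(1-q)}\frac{\dd q}q .
\]
Combining these with \eqref{eq:kernel} and \eqref{eq:hypo}, we obtain
\[
\E\mathcal R(\epsilon)\le1+b\int_0^1e^{-\epsilon b/q}\,\frac{\dd q}q\int_0^\infty I_0(2\sqrt{bx})\,e^{-qx}\,\PP(T_x>1-q)\,\dd x .
\]
The inner integral is at most $e^2/b$ by \eqref{eq:chernoff}, and at most $e/q$ when $q\ge b$. Therefore $\E\mathcal R(\epsilon)\le C\log(1/\epsilon)$.

If $\mathcal R(\epsilon)<1/(2\epsilon)$, then every $y_j$ exceeds $\epsilon b$. Each factor of $\mathcal R(\epsilon)$ is then at least $1+3b/(8y_j)$, so $\mathcal R(0)\le\mathcal R(\epsilon)^3$. By Markov's inequality,
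\[
\PP\big(\mathcal R(0)\ge(2\epsilon)^{-3}\big)\le C\epsilon\log(1/\epsilon).
\]
Integrating this tail bound proves (iii). \qed

\end{document}
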